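# An elementary proof that real quadratic attractors can be arbitrarily hard to compute

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rojas and Yampolsky proved that the attractor of a real quadratic map is always computable from the parameter, but that Feigenbaum-like attractors can have arbitrarily high time complexity. Their lower bound uses parabolic implosion and the rigidity of parabolic towers. We prove the full theorem by real methods. The hard parameters are constructed from the signs of the critical orbit, using only the intermediate value theorem and compactness.

## 1. Introduction

### Attractors

For $c\in[-2,-1]$ put
$$P(x)=P_c(x)=x^2+c,\qquad x_n=x_n(c)=P_c^n(0),\qquad \Omega_c=\overline{\{x_n:n\ge0\}}\subset[-2,2].$$
Write $\langle u,v\rangle$ for the closed interval with endpoints $u,v$, in either order.

Suppose that $J=\langle x_p,x_{2p}\rangle$ is nondegenerate, that $0\in J=P^p(J)$, and that $J,P(J),\dots,P^{p-1}(J)$ have disjoint interiors. The union of these intervals is a *renormalization cycle* of period $p$. The map is *infinitely renormalizable* if it has a nested sequence of such cycles with increasing periods.

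We quote one result, the classical theorem that defines the attractor. It is also the starting point of [10].

**Classification** (Guckenheimer [4], Lyubich [8]). *There is a set $A_c$, the attractor, which is the $\omega$-limit set of almost every point of $[c,c^2+c]$. If $P_c$ is infinitely renormalizable, then $A_c$ is the intersection of the nested cycles, is a Cantor set, and equals $\Omega_c$. It is then called Feigenbaum-like. Otherwise $A_c$ is a periodic orbit or a finite cycle of closed intervals.*

### Computation

We use the model of [10]. An *oracle* for $c$ is a function $\phi$ with $\phi(m)\in2^{-m}\mathbb Z$ and $|\phi(m)-c|<2^{1-m}$ for all $m\in\mathbb N$. Reading $\phi(m)$ costs $m$ steps.

A *pixel* at resolution $n$ is a point $d\in2^{-n}\mathbb Z$. For a compact set $X$, the correct answer at $d$ is $1$ if $\operatorname{dist}(d,X)\le2^{-n}$ and $0$ if $\operatorname{dist}(d,X)\ge2\cdot2^{-n}$. In between, both answers are correct.

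An oracle Turing machine $M$ *computes $A_c$* if it answers every pixel correctly, given any oracle for $c$. The machine may depend on $c$. Such a machine exists if and only if one can compute, from the oracle, finite approximations to $A_c$ of any prescribed accuracy in the Hausdorff metric.

Let $T_{M,\phi}(n)$ be the longest running time of $M$ with oracle $\phi$ on a pixel in $[-2,2]$ at resolution $n$. For Feigenbaum-like attractors, the pixels counted in [10] include these, so our lower bound applies to the running time defined there.

**Theorem.**

**(a)** *For every $c\in[-2,-1]$, the attractor $A_c$ is computable with an oracle for $c$.*

**(b)** *For every $f:\mathbb N\to\mathbb N$ there is $c\in[-2,-1]$ such that $A_c$ is Feigenbaum-like and the following holds. For every machine $M$ computing $A_c$, there are infinitely many $n$ such that $T_{M,\phi}(n)>f(n)$ for every oracle $\phi$ for $c$.*

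### Previous work and what is new

This is the Main Theorem of Rojas and Yampolsky [10], as stated in the arXiv version, with the quantifier over oracles made explicit. Theirs is the only earlier proof I know. Their later papers treat other objects: Julia sets [11], physical measures [12] and kneading languages [13].

Their proof of (b) perturbs parabolic parameters. It uses small copies of the Mandelbrot set, Douady–Hubbard straightening, the principal nest and essentially bounded combinatorics. Its key input is three statements about limits of parameters and postcritical sets, quoted as consequences of the rigidity theorems of Hinkle [5] and Epstein [3].

What is new here is the proof. Lemmas 1–3 below, proved from scratch, replace all of that machinery. They use no complex analysis, no distortion estimates, no monotonicity or transversality in the parameter, and no prior theory of renormalization windows. Their conclusions hold on whole parameter intervals, so we never have to control a limit of attractors. The proof of (a) is also simpler: it has two cases and does not compute renormalization windows.

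Several ideas are borrowed.

- Diagonalizing against machines that cannot distinguish nearby parameters is the scheme of [1] and [10].
- Realizing sign patterns by the intermediate value theorem is classical kneading theory [2, 9]; compare [8, §2].
- Steering the critical orbit after it lingers near a repelling periodic point appears in Johnson [7] and Hofbauer–Keller [6]. It is applied to computability in [12, 13].

## 2. Windows

Each $x_n$ is a polynomial in $c$. We have $x_{p+1}-x_1=x_p^2$ and
$$x_{p+j+1}-x_{j+1}=(x_{p+j}-x_j)(x_{p+j}+x_j).$$
Therefore
$$x_{2p}=\rho_p\,x_p,\qquad\text{where}\quad \rho_p=1+x_p\prod_{0<j<p}(x_j+x_{p+j}).\tag{1}$$
Consider the sign condition
$$x_j\,x_{p+j}>0\quad\text{for all }0<j<p.\tag{$S_p$}$$

**Definition.** A *window of period $p$* is an interval $[t,s]\subset[-2,-1]$ on which $(S_p)$ holds and $-1\le\rho_p\le0$, with $\rho_p(t)=-1$ and $\rho_p(s)=0$.

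Since $\rho_1=1+c$, the interval $[-2,-1]$ is a window of period $1$.

**Lemma 1.** *Fix $c$ and $p$, and put $J_j=\langle x_j,x_{p+j}\rangle$ for $1\le j\le p$. Suppose that $x_jx_{p+j}\ge0$ for $0<j<p$ and that $|\rho_p|\le1$. Then $P$ maps $J_j$ monotonically onto $J_{j+1}$ for $j<p$, and $P(J_p)\subset J_1$. In particular $P^p(J_j)\subset J_j$ for all $j$. If also $\rho_p\le0$, then $0\in J_p$ and $P(J_p)=J_1$.*

*Proof.* For $j<p$, the point $0$ is not interior to $J_j$, so $P$ is monotone there. The interval $J_p$ lies in $\langle-x_p,x_p\rangle$, and it contains $\langle0,x_p\rangle$ if $\rho_p\le0$. Both of these intervals have image $J_1$. ∎

By (1) and Lemma 1, on a window of period $p$,
$$x_1\cdots x_p<0,\qquad\text{and}\qquad \operatorname{sign}x_n=\operatorname{sign}x_{n\bmod p}\ne0\quad\text{whenever }p\nmid n.\tag{2}$$

The next lemma produces a window from finitely many signs.

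**Lemma 2.** *Let $p\ge2$, and suppose that $x_1,\dots,x_{p-1}$ have no zeros in $[a,b]\subset[-2,-1]$. Suppose that $x_p(b)=0$, and that at $a$ the product $x_1\cdots x_p$ is negative and $(S_p)$ fails. Then $(a,b)$ contains a window of period $p$.*

*Proof.* Replace $b$ by the smallest zero of $x_p$ in $[a,b]$. Then $x_1\cdots x_p<0$ on $[a,b)$. At $b$ we have $\rho_p=1$ and $x_{p+j}=x_j$, so $(S_p)$ holds there.

Next replace $a$ by the largest parameter in $[a,b]$ at which $(S_p)$ fails. Then $(S_p)$ holds on $(a,b]$. At $a$, all the products in $(S_p)$ are nonnegative, and $x_{p+j}=0$ for some $0<j<p$. Fix this $j$. By (1), $\rho_p(a)<1$.

We claim that $\rho_p(a)<-1$. Otherwise Lemma 1 applies at $c=a$. The interval $J_j=\langle x_j,0\rangle$ is then $P^p$-invariant, so it contains $x_p$ and $x_{2p}$. Thus $J_p\subset J_j$. The interval $J_p$ is also $P^p$-invariant, so it contains $x_{p(p+j)}=0$. Since $0$ is an endpoint of $J_j$, it must be an endpoint of $J_p$. But $x_p\ne0$ and $x_{2p}=x_{p-j}\ne0$. This proves the claim.

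Let $t$ be the largest solution of $\rho_p=-1$ in $(a,b)$, and let $s$ be the smallest solution of $\rho_p=0$ in $(t,b)$. Then $[t,s]$ is a window. ∎

## 3. Nearby windows with different critical orbits

**Lemma 3.** *For every window $W$ there is $\delta>0$ with the following property. For every $N$ there are windows $W',W''\subset W$, whose periods are proper multiples of the period of $W$, such that:*

1. *$W'$ and $W''$ lie in the same component of $\mathbb R\setminus2^{-N}\mathbb Z$;*
2. *for all $c'\in W'$ and $c''\in W''$, some point of $\Omega_{c''}$ is at distance at least $\delta$ from $\Omega_{c'}$.*

*Proof.* Let $W=[t,s]$ have period $p$. On $W$ define the continuous functions $y_i=-x_{ip}/x_p$. We will find windows on which the signs of $y_1,y_2,\dots$ repeat the blocks
$$(-\,+\cdots+\,*)\qquad\text{and}\qquad(-\,+\cdots+\,-\,*),$$
respectively, where $*$ is unspecified and may vary from block to block.

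**Step 1: a criterion for subwindows.**

> $(\star)$ Let $q\ge2$, and suppose that $y_1,\dots,y_{q-1}$ have no zeros in $[a,b]\subset W$. Suppose that $y_q(b)=0$, and that $y_1\cdots y_q<0\le y_{q+1}$ at $a$. Then $(a,b)$ contains a window of period $pq$. On it, $y_i$ has the sign of $y_{i\bmod q}$ whenever $q\nmid i$.

Indeed, by (2), $x_n\ne0$ on $W$ when $p\nmid n$. Also by (2), the product $x_{(i-1)p+1}\cdots x_{ip}$ has the sign of $x_1\cdots x_{p-1}x_{ip}$, which is the sign of $y_i$. So $x_1\cdots x_{pq}$ has the sign of $y_1\cdots y_q$. Condition $(S_{pq})$ fails at $a$, because there $x_px_{pq+p}=-x_p^2y_{q+1}\le0$. Lemma 2 now gives the window, and (2) applied to that window gives the last assertion.

**Step 2: a sequence of parameter intervals.** We have $y_1=-1$, and
$$y_k=0\quad\Longrightarrow\quad y_{k+1}=-1\ \text{ and }\ y_{k+2}=y_2.\tag{3}$$
At $s$ we have $y_2=0$. At $t$ we have $x_{2p}=-x_p$. Since $P^p$ is even, it follows that $y_i(t)=1$ for all $i\ge2$.

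For $k\ge2$ let $s_k$ be the smallest zero of $y_k$ in $W$. These zeros exist by induction and satisfy $t<s_{k+1}<s_k$, because $y_{k+1}(t)=1$ and $y_{k+1}(s_k)=-1$. Thus
$$y_2,\dots,y_k>0\quad\text{on }[t,s_k).\tag{4}$$

**Step 3: two windows in $(s_{k+1},s_k)$, for each $k\ge4$.** By (4), criterion $(\star)$ applies to $[s_{k+1},s_k]$ with $q=k$. It gives a window $W'_k$ on which
$$y_i>0\quad\text{unless } i\equiv0\text{ or }1\pmod k.\tag{5}$$

For the second window, let $r$ be the largest zero of $y_{k+1}$ in $[s_{k+1},s_k]$. Then $r<s_k$ and $y_{k+1}<0$ on $(r,s_k]$. By (3) and (4),
$$y_{k+2}(r)=-1,\qquad y_{k+3}(r)>0,\qquad y_{k+2}(s_k)>0.$$
Choose a zero $b\in(r,s_k)$ of $y_{k+2}$. Then choose $a\in(r,b)$ so close to $r$ that $y_{k+2}(a)<0<y_{k+3}(a)$.

At $a$, the factors $y_1,y_{k+1},y_{k+2}$ of $y_1\cdots y_{k+2}$ are negative and the others are positive. So $(\star)$ applies to $[a,b]$ with $q=k+2$. It gives a window $W''_k$ on which
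$$y_{k+1}<0,\qquad y_{k+3}<0,\qquad y_{k+4}>0,\qquad y_{k+5}>0.\tag{6}$$
The last three signs are those of $y_1,y_2,y_3$.

**Step 4: a gap independent of $k$.** For $(c,x)$ in the rectangle $[t,s_3]\times[-2,2]$, put $u_i=-P_c^{ip}(x)/x_p(c)$. Define two compact subsets of this rectangle:
$$K=\{u_0\le0,\ u_2\le0,\ u_3\ge0,\ u_4\ge0\},$$
$$E=\{u_0\ge0\}\cup\{u_2\ge0\}\cup\{u_3\le0\}.$$

These sets are disjoint. A common point would have $u_0=0$, $u_2=0$ or $u_3=0$. This would force $u_2=y_2>0$, $u_3=-1$ or $u_4=-1$, respectively, and each is impossible in $K$.

If $c\in W''_k$, then $(c,x_{(k+1)p})\in K$ by (6).

If $c\in W'_k$, then $(c,x_n)\in E$ for every $n\ge0$:

- If $p\nmid n$, then $u_0$ and $u_3$ have the same sign, by (2).
- If $n=ip$, then $u_0=y_i$ and $u_2=y_{i+2}$. One of these is positive, by (5) and $k\ge4$.

Let $\delta>0$ be the distance between $K$ and $E$ in the maximum norm. The intervals $(s_{k+1},s_k)$ are disjoint subsets of $W$. So, given $N$, all but finitely many of them are shorter than $\delta$ and miss $2^{-N}\mathbb Z$. For such a $k$ take $W'=W'_k$ and $W''=W''_k$. Property 1 holds. If $c'\in W'$ and $c''\in W''$, then $|c'-c''|<\delta$, and hence
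$$|x_{(k+1)p}(c'')-x_n(c')|\ge\delta\quad\text{for all }n\ge0.$$
This gives property 2. ∎

## 4. Proof of the lower bound (b)

List the oracle machines as $M_1,M_2,\dots$, with each appearing infinitely often. We construct nested windows $W_i$ and increasing integers $n_i$, starting from $W_0=[-2,-1]$ and $n_0=0$.

**The inductive step.** Given $W_{i-1}$, take $\delta$ from Lemma 3. Choose $n=n_i>n_{i-1}$ with $3\cdot2^{-n}\le\delta$. Then take the windows $W',W''$ that the lemma gives for $N=f(n)$.

Say that $M_i$ *succeeds at $c$* if both of the following hold for the pixels in $[-2,2]$ at resolution $n_i$:

- with every oracle for $c$, it answers all of them correctly for the set $\Omega_c$;
- with some oracle for $c$, it answers each of them within $f(n_i)$ steps.

Suppose that $M_i$ succeeds at some $c'\in W'$ and also at some $c''\in W''$. By property 2 there is a pixel $d\in[-2,2]$ with
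$$\operatorname{dist}(d,\Omega_{c''})\le2^{-n},\qquad \operatorname{dist}(d,\Omega_{c'})\ge2\cdot2^{-n}.$$
With some oracle $\phi$ for $c'$, the machine answers $0$ at $d$ within $N$ steps. It therefore reads only values $\phi(m)$ with $m\le N$.

The parameters for which such a value is legal form an interval with endpoints in $2^{-N}\mathbb Z$. By property 1, these values are also legal for $c''$, so they extend to an oracle for $c''$. With that oracle the machine again answers $0$, which is wrong. This is a contradiction.

Hence one of $W',W''$ contains no parameter at which $M_i$ succeeds. Call it $W_i$.

**The limit parameter.** Choose $c\in\bigcap_iW_i$. We check that $P_c$ is infinitely renormalizable. Let $p$ and $p'$ be the periods of $W_i$ and $W_{i+1}$, so that $p'$ is a proper multiple of $p$. By Lemma 1 and $(S_p)$, the map $P$ sends the intervals $J_1,\dots,J_p$ cyclically onto one another, and only $J_p$ contains $0$. Moreover,
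$$0\in\langle x_{p'},x_{2p'}\rangle\subset J_p,$$
so the cycles for successive $i$ are nested.

It remains to see that the $J_j$ are disjoint. If two of them meet, then applying an iterate of $P$ shows that $J_j$ meets $J_p$ for some $j<p$. If $J_j$ contained an endpoint of $J_p$, then by $P^p$-invariance it would contain $\langle x_{p'},x_{2p'}\rangle$, and hence $0$. So $P^j(J_p)=J_j\subset J_p$. Iterating gives $J_p=P^{jp}(J_p)\subset J_j$, which again contradicts $0\notin J_j$.

Thus $P_c$ is infinitely renormalizable, and its attractor $A_c=\Omega_c$ is Feigenbaum-like.

Finally, let $M$ compute $A_c$. For each of the infinitely many $i$ with $M_i=M$, the machine is correct but does not succeed at $c$. Therefore $T_{M,\phi}(n_i)>f(n_i)$ for every oracle $\phi$ for $c$. ∎

## 5. Proof of computability (a)

**Case 1: $A_c$ is a periodic orbit or a cycle of intervals.** It suffices to compute the finitely many points of $\partial A_c$, since the pairs that bound intervals of $A_c$ can be built into the machine.

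We have $P(A_c)=A_c$, and $P$ is an open map away from $0$. So every $e\in\partial A_c$ has a preimage in $\partial A_c\cup\{0\}$. Taking preimages repeatedly, we either reach $0$ or repeat a point. Hence, for some $m\ge1$, the point $e$ is a root of
$$Q(x)=x-x_m(c)\qquad\text{or}\qquad Q(x)=P_c^m(x)-x.$$

If this root has multiplicity $\mu$, it is a simple root of $Q^{(\mu-1)}$. Build into the machine this polynomial, as an element of $\mathbb Z[c,x]$, and a rational interval around $e$ on which it is strictly monotone in $x$. To approximate $e$ within $\varepsilon$, search that interval for two rationals less than $\varepsilon$ apart at which the polynomial has strictly opposite signs. Strict signs can be verified with the oracle.

The same argument covers $-1<c\le1/4$, where the attractor is a periodic orbit.

**Case 2: $A_c=\Omega_c$ is Feigenbaum-like.** Given a rational $\varepsilon>0$, search for an integer $p\ge1$ and a closed interval $I\ni0$ with rational endpoints such that
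$$P^p(I)\subset\operatorname{int}I,\qquad |P^j(I)|<\varepsilon\quad(0\le j<p).\tag{7}$$
The endpoints of $P^j(I)$ are computable from the oracle, and (7) consists of strict inequalities between them. So testing all pairs $(p,I)$ in parallel finds a solution if there is one.

Given a solution, the intervals $P^j(I)$, $0\le j<p$, cover $\Omega_c$, and $x_j\in P^j(I)$. Thus $\{x_0,\dots,x_{p-1}\}$ is within Hausdorff distance $\varepsilon$ of $A_c$. Dyadic $\varepsilon$-approximations to these points give $A_c$ within $2\varepsilon$.

It remains to show that a solution exists. The renormalization cycles are nested, and their intersection contains no interval. By compactness, one of them consists of intervals shorter than $\varepsilon$. Let $p$ be its period and $J=\langle x_p,x_{2p}\rangle$. The $x_n$ are distinct because $\Omega_c$ is infinite, so under $P^p$
$$x_p\mapsto x_{2p}\mapsto x_{3p}\in\operatorname{int}J.$$

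Move the endpoint $x_{2p}$ of $J$ outward to a rational, so slightly that $P^p$ maps the added piece into $J$. Then move the endpoint $x_p$ outward to a rational, so slightly that $P^p$ maps this second piece into the interior of the enlarged interval. This is possible because $x_{2p}$ is now an interior point. If both moves are small enough, the resulting interval $I$ satisfies (7). ∎

As in [10], a single machine handles all Feigenbaum-like attractors.
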